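\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\renewcommand{\phi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\M}{{\mathcal M}}
\newcommand{\RR}{{\mathcal R}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\bb}{{\frac{\sqrt{-1}}{2\pi}}}
\newcommand{\ddb}{\bb\pa\bar\pa}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\diag}{diag}

\title[The limit of the $K$ energy on hypersurfaces]
{The limit of the $K$ energy on hypersurfaces:\\ all weights and the optimal bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary: 32Q26; Secondary: 14J70, 53C55}
\keywords{Mabuchi energy, K-stability, discriminants, Eckardt points}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
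\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\maketitle
\tableofcontents

\section{Introduction}

This paper determines how the $K$ energy of a smooth hypersurface of $CP^n$
behaves under every one parameter subgroup of $SL(n+1,\C)$. We compute the
limit of its derivative, and we find the optimal bound for that limit in every
dimension and degree.

On a K\"ahler-Einstein manifold the $K$ energy is bounded from below. Ding and
Tian~\cite{DT,T97} obtained obstructions to such metrics by testing this bound
along projective degenerations. For hypersurfaces the test is the following.
Let $M=\{F=0\}\subset CP^n$ be smooth of degree $d$, where $n\geq2$ and
$d\geq 2$, and let $\omega$ be the Fubini-Study form. For
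$\sigma\in SL(n+1,\C)$, let $\M(\sigma)$, $I(\sigma)$ and $J(\sigma)$ be the
$K$ energy and the Aubin functionals of $\sigma^*\omega|_M$ relative to
$\omega|_M$ (see Section 2). An integer vector
$\lambda=(\lambda_0,\dots,\lambda_n)$ with $\sum\lambda_i=0$ defines
$\sigma(t)=\diag(t^{\lambda_0},\dots,t^{\lambda_n})$. We put
\[
L(\lambda)=\lim_{t\to0^+}t\frac{d}{dt}\M(\sigma(t)),\qquad
\|\lambda\|=\lim_{t\to0^+}\frac{(I-J)(\sigma(t))}{\log t^{-2}}\geq0 .
\]
The existence of both limits is part of what is proved below.

\begin{definition}
$M$ is $K$ semistable in $CP^n$ if $L(\lambda)\leq0$ for all $\lambda$ and all
linear coordinates. It is $K$ stable in $CP^n$ if, in addition, $L(\lambda)<0$
whenever $\|\lambda\|>0$.
\end{definition}

\begin{rem}
Since $\log t\to-\infty$, a lower bound for $\M$ forces $L\leq0$. In the 2001
version of~\cite{Lu}, to which we refer, Definition 1.1 and Theorem 1.2 are
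printed with the opposite sign. The condition $\|\lambda\|>0$ discards the
almost trivial degenerations pointed out by Li and Xu~\cite{LX}.
\end{rem}

For $d\leq n$, Lu~\cite{Lu} expressed $L(\lambda)$ through $n+1$ Newton polygons
of $F$, provided that $\lambda$ is ``generic''. Phong and Sturm~\cite{PS} gave
a formula of this kind for curves. For an arbitrary projective manifold,
Paul~\cite{P} identified the slope with a difference of weights of the
hyperdiscriminant and the Chow form, and Boucksom, Hisamoto and
Jonsson~\cite{BHJ} identified it with the non-Archimedean Mabuchi functional.

These results do not say for which $F$ and $\lambda$ Lu's formula is true. His
hypothesis is restrictive: for a general $F$, no $\lambda$ satisfies it
(Remark~\ref{generic}). Nor do they give the sign of $L(\lambda)$. The sign is
known when $M$ is known to be K\"ahler-Einstein. For Fano hypersurfaces of
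index $r=n+1-d$ this includes general members, the cases $r\leq2$ and
$\dim M\geq r^3$ of Fujita and Abban-Zhuang~\cite{F,AZ1,AZ2}, and the cases
$d\leq4$ and $\dim M\leq 2d$ (see Liu-Xu~\cite{LiuXu} and the references there).
The general case is posed in~\cite[Problem 6]{XZ}.

We settle both the range of Lu's formula and the sign of $L(\lambda)$. The
difficulty lies in the multiple components of the central fiber, which
contribute a term of the unfavorable sign. We transfer this term from $M$ to a
polar hypersurface of $M$. It then appears as the second member of an increasing
sequence of $n+1$ numbers, whose sum is fixed by the invariance of the
discriminant. This is a global counterpart of Teissier's
theory~\cite{Te1,Te2} of the Milnor numbers of plane sections.

To state the results, write $F=\sum_{\alpha\in\mathcal A}a_\alpha Z^\alpha$ with
all $a_\alpha\neq0$, and $F_t=F\circ\sigma(t)^{-1}$. As in~\cite{Lu}, let
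\[
\Lambda=\max_{\alpha\in\mathcal A}\langle\lambda,\alpha\rangle,\qquad
\phi_i(s)=\min_{\alpha\in\mathcal A}
\big(-\langle\lambda,\alpha\rangle+\alpha_is\big)\quad(s\geq0).
\]
Let $F_{i,s}$ be the sum of the terms of $F$ at which this minimum is attained.
The form $f_0=F_{i,0}$ defines the central fiber. For general
$a,b\in\C^{n+1}$, let $x_1,\dots,x_d$ be the Puiseux series in $t$ that solve
$F_t(b+xa)=0$, and let $c_i=-b_i/a_i$. Summing over ordered pairs, define
\[
\RR(\lambda)=\sum_{j\neq k}\max\Big\{0,\ \ord_t(x_j-x_k)-\max_i\,\ord_t(x_j-c_i)\Big\}.
\]
We call an irreducible polynomial \emph{essential} if it is not a multiple of a
coordinate.

\begin{theorem}\label{main}
For every $\lambda$,
\begin{equation}\label{formula}
L(\lambda)=\frac2d\left(-\frac{\Lambda(d-1)(n+1)}{n}
+\sum_{i=0}^n\int_0^\infty\phi_i'(\phi_i'-1)\,ds+\RR(\lambda)\right).
\end{equation}
Moreover:
\begin{enumerate}
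\item $\RR(\lambda)=0$ if and only if $f_0$ has no repeated essential factor and
no $F_{i,s}$ with $s>0$ has a repeated essential factor involving $Z_i$.
\item $\RR(\lambda)=0$ for all $\lambda$ if and only if, for each edge of the
Newton polytope of $F$, the sum of the terms of $F$ on that edge has no repeated
essential factor. This holds for general $F$.
\end{enumerate}
\end{theorem}

\begin{rem}\label{generic}
Theorem 1.1 of~\cite{Lu} is~\eqref{formula} without $\RR$. It assumes that the
numbers $\langle\lambda,\alpha\rangle$ are distinct and that, for each $i$, no
three of the lines defining $\phi_i$ are concurrent. If $\mathcal A$ has three
points on a line of direction $\beta$, and $\beta_i\neq0$, the corresponding
lines meet at $s=\langle\lambda,\beta\rangle/\beta_i$. So no $\lambda$ is generic
for such an $F$.

The term $\RR$ cannot be omitted. For the smooth cubic surface given by
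$F=(Z_0+Z_1)^3+Z_0^2Z_2+Z_2^3+Z_3^3$ and for $\lambda=(1,1,-1,-1)$, all $\phi_i$ are
constant and $\RR=6\cdot\frac23=4$. Thus $L=-8/3$, whereas the formula without
$\RR$ would give $-16/3$.
\end{rem}

A point $p\in M$ is an \emph{Eckardt point} if the tangent hyperplane section at
$p$ has multiplicity $d$ at $p$, that is, if it is a cone with vertex $p$.
Fermat hypersurfaces have such points. Put
\[
\kappa=\frac{(d-1)(d-2)}{n+d-2}.
\]

\begin{theorem}\label{sharp}
Let $M$ be any smooth hypersurface, and order the weights so that
$\lambda_0\geq\dots\geq\lambda_n$. Then
\begin{equation}\label{bound}
L(\lambda)\leq-2\kappa\|\lambda\|,\qquad\text{and}\qquad
\|\lambda\|=\lambda_0+\frac{\Lambda}{nd}-\frac{\phi_0(\lambda_0-\lambda_1)-\phi_0(0)}{d}.
\end{equation}
If $d\geq3$, then $M$ is $K$ stable in $CP^n$, and the following hold.
\begin{enumerate}
\item $L(\lambda)=0$ if and only if $\lambda=0$, or
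$\lambda_1=\dots=\lambda_n$ and $[1,0,\dots,0]\notin M$.
\item Equality $L(\lambda)=-2\kappa\|\lambda\|\neq0$ occurs for some coordinates
and some $\lambda$ if and only if $M$ has an Eckardt point.
\item Suppose $\lambda\neq0$ and $f_0$ is not a power of a linear form. Then
equality holds if and only if $(\lambda_0-\lambda_i)_{i}$ is proportional to
$(0,1,\dots,1,d)$ and $F(Z_0,\dots,Z_{n-1},0)$ does not involve $Z_0$.
\end{enumerate}
\end{theorem}

In particular $\kappa$ is optimal for every $n$ and every $d\geq3$. The same
bound holds on the whole group. For $\sigma\in SL(n+1,\C)$ let
$F_\sigma=F\circ\sigma^{-1}$ and
\begin{equation}\label{xi}
\xi_\sigma=\log\frac{|\nabla F_\sigma|^2}{|Z|^{2(d-1)}},\qquad
\chi_\sigma=\omega+\frac1{d-1}\ddb\xi_\sigma\geq0 .
\end{equation}

\begin{theorem}\label{group}
Up to a bounded function on $SL(n+1,\C)$,
\begin{equation}\label{dirichlet}
\M(\sigma)=\frac1{nd}\sum_{k=1}^{n-1}(n-k)\int_{CP^n}
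\bb\pa\xi_\sigma\wedge\bar\pa\xi_\sigma\wedge\chi_\sigma^k\wedge\omega^{n-1-k}.
\end{equation}
There is a constant $C$ such that $\M\geq\kappa(I-J)-C$ on $SL(n+1,\C)$. For
$d\geq3$, one can replace $\kappa$ by a larger number if and only if $M$ has no
Eckardt point.
\end{theorem}

We also obtain the inequality of~\cite[Theorem 1.2]{Lu}, with its sign corrected,
without assuming a K\"ahler-Einstein metric.

\begin{cor}\label{cor}
For every smooth hypersurface and every real $\lambda$ with $\sum\lambda_i=0$,
\[
\sum_{i=0}^n\int_0^\infty\phi_i'(\phi_i'-1)\,ds\leq\frac{\Lambda(d-1)(n+1)}{n}.
\]
\end{cor}

{\bf Proof of Corollary~\ref{cor}.} For integer $\lambda$, combine
\eqref{formula}, \eqref{bound} and $\RR\geq0$. Both sides are positively
homogeneous in $\lambda$. They are continuous, since the $\phi_i$ are concave and
the $\phi_i'$ are bounded, with locally uniformly bounded supports. \qed

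\begin{rem}
Like~\cite{Lu}, this paper treats degenerations of $M$ inside $CP^n$. We do not
prove the bound for arbitrary test configurations, and so we do not obtain
K\"ahler-Einstein metrics. The number $r+\kappa=n(n-1)/(n+d-2)$ already appears
in Abban and Zhuang's computation~\cite{AZ1} of the local stability threshold at
an Eckardt point.
\end{rem}

\section{A resultant formula for the $K$ energy}

In this section we write $\M$ and $I-J$ as integrals of logarithms of
polynomials, and we convert such integrals into resultants.

We normalize $\omega=\ddb\log|Z|^2$ and keep the notation $r=n+1-d$. For a
K\"ahler potential $u$ on $M$, let $\omega_u=\omega+\ddb u$ and
\[
\M(u)=-\frac{n-1}{d}\int_0^1\!\!\int_M u\,
\big(\Ric(\omega_{su})-r\omega_{su}\big)\wedge\omega_{su}^{n-2}\,ds .
\]
For $d\leq n$ this is the functional used in~\cite{Lu}. We also set
\begin{gather*}
E=\frac1{nd}\sum_{j=0}^{n-1}\int_Mu\,\omega_u^j\wedge\omega^{n-1-j},\\
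J=\frac1d\int_Mu\,\omega^{n-1}-E,\qquad I-J=E-\frac1d\int_Mu\,\omega_u^{n-1}.
\end{gather*}
Two standard facts will be used (see~\cite{Tb}). The first is
\begin{equation}\label{IJ}
0\leq \tfrac1{n-1}J\leq I-J\leq(n-1)J .
\end{equation}
The second is checked by differentiating in $u$, whatever the sign of $r$: if
$\Ric(\omega)=r\omega+\ddb h$ on $M$, then
\begin{equation}\label{entropy}
\M(u)=\frac1d\int_M\log\frac{\omega_u^{n-1}}{\omega^{n-1}}\,\omega_u^{n-1}
-r(I-J)+\frac1d\int_Mh\,(\omega^{n-1}-\omega_u^{n-1}).
\end{equation}
The values at $\sigma$ are those at $u=\log(|\sigma Z|^2/|Z|^2)$. Write
$M_\sigma=\{F_\sigma=0\}$ and $\xi=\xi_{\rm id}$. The next formulas go back
to Tian~\cite{T94}.

\begin{prop}\label{energy}
For $\sigma\in SL(n+1,\C)$,
\begin{align*}
E(\sigma)&=\frac1{nd}\int_{CP^n}\log\frac{|F_\sigma|^2}{|F|^2}\,\omega^n,\\
\M(\sigma)&=\frac1d\int_{M_\sigma}\xi_\sigma\,\omega^{n-1}
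-\frac1d\int_M\xi\,\omega^{n-1}-rE(\sigma),\\
(I-J)(\sigma)&=E(\sigma)+\frac1d\int_{M_\sigma}\log\frac{|\sigma^{-1}Z|^2}{|Z|^2}\,\omega^{n-1}.
\end{align*}
\end{prop}

{\bf Proof.} Let $\psi=\log(|F|^2/|Z|^{2d})$. The Poincar\'e-Lelong formula and
integration by parts give
\[
nd\,E=d\sum_{j=0}^{n-1}\int_{CP^n}u\,\omega_u^j\wedge\omega^{n-j}
+\int_{CP^n}\psi\,(\omega_u^n-\omega^n).
\]
The sum $\sum_{j=0}^n\int_{CP^n}u\,\omega_u^j\wedge\omega^{n-j}$ vanishes on
$SL(n+1,\C)$, because its derivative along a path is a multiple of
${\rm Re}\,{\rm tr}(\dot\sigma\sigma^{-1})$. Hence
$nd\,E=\int(\psi-d\cdot u)\,\omega_u^n-\int\psi\,\omega^n$. Changing variables by
$\sigma$ gives the first formula.

By the computation in~\cite[Lemma 2.1]{Lu}, $\omega^{n-1}|_M$ is a universal
constant times $e^\xi|Z|^{-2r}\,\Omega_F\wedge\bar\Omega_F$, where $\Omega_F$ is
the Poincar\'e residue form of $F$. So we may take $h=-\xi$. As $\det\sigma=1$, we
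have $\sigma^*\Omega_{F_\sigma}=\Omega_F$, and therefore
$\omega_u^{n-1}=e^{\xi_\sigma\circ\sigma-\xi-ru}\omega^{n-1}$. Substituting
in~\eqref{entropy} gives the second formula. The third is a change of variables.
\qed

\medskip

Let $\K$ be the algebraically closed field of convergent Puiseux series in $t$,
let $\ord$ be its valuation, and let $\OO=\{\ord\geq0\}$. The order of a vector
or of a polynomial is the least order of its entries or coefficients. Points of
projective space over $\K$ are always represented by vectors of order $0$.
Replacing $t$ by $t^e$ multiplies all orders by $e$, so fractional powers may be
cleared when convenient.

A vector in $\C^{n+1}$ is \emph{general} if its coordinates are algebraically
independent over the countable field generated by the coefficients of all the
data chosen before it. The order in which several general vectors are chosen
does not matter.

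Let $G_0,\dots,G_n$ be tuples of forms, the entries of $G_i$ having degree
$e_i\geq1$. We assume that each $G_i$ consists of $n+1$ forms without common zero,
except that $G_1$ may also be a single form defining a smooth hypersurface. Then
\[
P(G_0,\dots,G_n)(a_0,\dots,a_n)=\Res(a_0\cdot G_0,\dots,a_n\cdot G_n)
\]
is a nonzero polynomial in the vectors $a_i$. Let $\langle G_0,\dots,G_n\rangle$
be the mean of $\log|P|^2$ over the product of the unit spheres. On
multihomogeneous polynomials of fixed degrees this mean, the Mahler measure,
differs from $\log\|P\|^2$ by a bounded amount, for any norm on the coefficients.
In the same way, $nd\,E(\sigma)-\log\|F_\sigma\|^2$ is bounded.

\begin{lemma}\label{crofton}
Let $T_i=\ddb\log|G_i|^2$. Up to an additive constant depending only on the
degrees and lengths of the tuples,
\begin{equation}\label{poisson}
\int_{CP^n}\log\frac{|G_0|^2}{|Z|^{2e_0}}\,T_1\wedge\dots\wedge T_n
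=\langle G_0,G_1,\dots,G_n\rangle-e_0\langle Z,G_1,\dots,G_n\rangle .
\end{equation}
Suppose the $G_i$ have coefficients in $\K$ and satisfy the above assumption for
small $t>0$. Then the integral is $\nu\log t^2+O(1)$, where
\[
\nu=\ord P(G_0,G_1,\dots,G_n)-e_0\ord P(Z,G_1,\dots,G_n)=\sum_p\ord G_0(p).
\]
Here $p$ runs through the solutions of $a_1\cdot G_1=\dots=a_n\cdot G_n=0$, with
multiplicities, for general $a_1,\dots,a_n$.
\end{lemma}

{\bf Proof.} Suppose $g_1,\dots,g_n$ have finitely many common zeros $p$, and the
linear form $\ell$ vanishes at none of them. The Poisson formula~\cite{GKZ} says
that
\[
\Res(g_0,g_1,\dots,g_n)=\Res(\ell,g_1,\dots,g_n)^{\deg g_0}
\prod_p\frac{g_0(p)}{\ell(p)^{\deg g_0}} .
\]
Put $g_i=a_i\cdot G_i$ and take $\log|\cdot|^2$. Averaging over $a_0$ and $\ell$
turns the last factor into $\sum_p\log(|G_0(p)|^2/|p|^{2e_0})$ plus a constant.
By Crofton's formula, the mean of the cycle $\sum p$ over $a_1,\dots,a_n$ is
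$T_1\wedge\dots\wedge T_n$. This proves~\eqref{poisson}, and with it the first
expression for $\nu$. For the second, take orders in the Poisson formula over $\K$.
For general $a_0$ and $\ell$ we have $\ord (a_0\cdot G_0(p))=\ord G_0(p)$ and
$\ord\ell(p)=0$. \qed

\section{The limit for arbitrary weights}

In this section we compute the slopes of $\M$ and $I-J$ and prove
Theorem~\ref{main}. For later use we allow any \emph{arc}
$\gamma\in GL(n+1,\K)$ in place of $\sigma(t)^{-1}$. We write
\[
F_t(Z)=F(\gamma Z)=t^\delta f(Z),\qquad \ord f=0,\qquad W=\ord\det\gamma .
\]
For a form over $\OO$, the subscript $0$ denotes its value at $t=0$. We begin by
showing that a general line may be moved through a prescribed point.

\begin{lemma}\label{moving}
Let $h$ be a form over $\OO$, and let $a\in\C^{n+1}$ satisfy $h_0(a)\neq0$. Let $G$
be an $(n+1)$-tuple of forms of one degree over $\K$ without common zero. Then
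$\sum_{p\in l\cap\{h=0\}}\ord G(p)$ has the same value for a general line $l$ and
for a general line $l$ through $a$.
\end{lemma}

{\bf Proof.} We may assume that only nonnegative integer powers of $t$ occur. Let
$h'=c\cdot G$ with $c$ general. In both cases $\ord (h|_l)=0$, so the sum is the
order of the resultant of the binary forms $h|_l$ and $h'|_l$. For a variable
line, write this resultant as $t^k\rho(t,l)$ with $\rho(0,\cdot)\not\equiv0$. It is
enough to find one line $l\ni a$ with $\rho(0,l)\neq0$.

The forms $h,h'$ have no common factor. So the limit $Y$ of the sets $\{h=h'=0\}$
as $t\to0$, $t\ne0$, has codimension at least two in $CP^n$. It lies in
$\{h_0=0\}$, hence $a\notin Y$, and some line $l\ni a$ misses $Y$. Near $(0,l)$ the
zeros of $\rho$ then lie in a proper analytic subset of $\{t=0\}$. Since they form
a hypersurface, there are none. \qed

\medskip

Take any $a\in\C^{n+1}$ with $f_0(a)\neq0$, and a general $b$. The polynomial
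$g(x)=f(b+xa)$ has a unit as leading coefficient. So its roots $x_1,\dots,x_d$ and
its critical points $y_1,\dots,y_{d-1}$ lie in $\OO$. Put $p_j=b+x_ja$,
$q_j=b+y_ja$ and
\[
D=\sum_{j\neq k}\ord(x_j-x_k),\qquad \mu=\sum_j\ord(\gamma p_j).
\]

\begin{lemma}\label{polar}
We have $\ord\nabla f(p_j)=\ord g'(x_j)$ and $\ord\nabla f(q_j)=\ord g(y_j)$.
Consequently
\[
D=\sum_{j=1}^d\ord\nabla f(p_j)=\sum_{j=1}^{d-1}\ord\nabla f(q_j).
\]
\end{lemma}

{\bf Proof.} Let $k_0$ be the field generated by the coordinates of $a$ and the
coefficients of the series in $f$. The series $x_j,y_j$ have coefficients in the
algebraic closure of $k_0(b)$. The derivation $\pa/\pa b_i$ extends to this closure.
Acting on coefficients, it gives a derivation $\vartheta_i$ of formal Puiseux
series that does not lower orders. For $x=x_j$ or $y_j$,
\[
\vartheta_i\big(g(x)\big)=\frac{\pa f}{\pa Z_i}(b+xa)+g'(x)\,\vartheta_i x .
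\]
At $x_j$ the left side vanishes, so $\ord\nabla f(p_j)\geq\ord g'(x_j)$. The
reverse inequality follows from $g'(x_j)=a\cdot\nabla f(p_j)$. At $y_j$ the last
term vanishes, so $\ord\nabla f(q_j)\geq\ord g(y_j)$. The reverse inequality
follows from Euler's identity. Finally, $\prod g'(x_j)$ and $\prod g(y_j)$ both
equal the discriminant of $g$ up to units. \qed

\medskip

By Lemmas~\ref{moving} and~\ref{polar}, $D$ and $\mu$ do not depend on $a$, and
they are the numbers $\nu$ of Lemma~\ref{crofton} for $(\nabla f,f,Z,\dots,Z)$ and
$(\gamma Z,f,Z,\dots,Z)$. Define
\begin{equation}\label{AB}
A(\gamma)=\frac{d-1}{nd}\big(dW-(n+1)\delta\big)-\frac Dd,\qquad
B(\gamma)=\frac{dW-\delta}{nd}-\frac\mu d .
\end{equation}
These numbers do not change when $\gamma$ is multiplied by a scalar in $\K^*$.
They also do not change when $\gamma$ is replaced by $\gamma k$ with
$k\in GL(n+1,\OO)$. Indeed, this changes $F_t$ and the polynomials $P$ only by
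units and by invertible linear substitutions over $\OO$.

\begin{prop}\label{slopes}
If $\det\gamma=1$, then as $t\to0$,
\[
\M(\gamma^{-1})=A\log t^{-2}+O(1),\qquad (I-J)(\gamma^{-1})=B\log t^{-2}+O(1).
\]
\end{prop}

{\bf Proof.} In Proposition~\ref{energy} we have
$E=\frac{\delta}{nd}\log t^2+O(1)$. By Lemma~\ref{crofton}, the two integrals over
$M_\sigma$ are $(d\delta+D)\log t^2+O(1)$ and $\mu\log t^2+O(1)$. Now use $W=0$ and
$nd-r=(n+1)(d-1)$. \qed

\begin{rem}
The formula for $\M$ also follows from Paul's theorem~\cite{P}. The expression of
$D$ through the points $q_j$ is what will give the sign.
\end{rem}

From now on $a$ is general as well, unless we say otherwise, and $c_i=-b_i/a_i$.
For rational $s\geq0$, let $\phi_i(s)$ and $F_{i,s}$ be the order and the leading
coefficient of $F_t(Z_0,\dots,t^sZ_i,\dots,Z_n)$. The function $\phi_i$ is concave
and piecewise linear, and $\phi_i(0)=\delta$. For $\gamma=\sigma(t)^{-1}$ these are
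the objects of the introduction.

\begin{lemma}\label{newton}
Let $s>0$ be rational. The number of roots with $\ord(x_j-c_i)>s$ is the right
derivative $\phi_i'(s)$. There are $j\neq k$ with
$\ord(x_j-c_i)=s<\ord(x_j-x_k)$ if and only if $F_{i,s}$ has a repeated essential
factor involving $Z_i$.
\end{lemma}

{\bf Proof.} Let $b'=b+c_ia$. Then $b'_i=0$ and the other coordinates of $b'$ are
algebraically independent. The leading coefficient in $t$ of $g(c_i+t^sz)$ is
\[
Q(z)=F_{i,s}(b_0',\dots,b'_{i-1},a_iz,b'_{i+1},\dots,b_n').
\]
The roots of $Q$ are thus the values at $t=0$ of those $t^{-s}(x_j-c_i)$ that lie
in $\OO$. The multiplicity of the root $0$ is the least exponent of $Z_i$ in
$F_{i,s}$, which is $\phi_i'(s)$. By Gauss's lemma, $Q$ has a multiple nonzero root
exactly when $F_{i,s}$ has a factor of the stated kind. \qed

\medskip

{\bf Proof of Theorem~\ref{main}.} For $\gamma=\sigma(t)^{-1}$ we have $W=0$ and
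$\delta=-\Lambda$. By Proposition~\ref{energy} and~\eqref{poisson},
$\M(\sigma(t))$ is a constant plus a linear combination of Mahler measures of
polynomials that depend holomorphically on $t\in\C^*$. Each of these is
subharmonic in $t$. It depends only on $|t|$, because $\sigma(t)$ is unitary when
$|t|=1$. So it is a convex function of $\log t$ with finite asymptotic slope, and
its one-sided derivatives converge to that slope. Hence $L(\lambda)$ exists, and
Proposition~\ref{slopes} gives
\begin{equation}\label{LA}
L(\lambda)=-2A=\frac2d\left(-\frac{\Lambda(d-1)(n+1)}n+D\right),\qquad\|\lambda\|=B .
\end{equation}

Write $x\sim_sx'$ if $\ord(x-x')>s$. This is an equivalence relation, and
\[
D=\int_0^\infty\#\{(j,k):j\neq k,\ x_j\sim_sx_k\}\,ds .
\]
The constants $c_0,\dots,c_n$ lie in distinct classes. By Lemma~\ref{newton}, the
class of $c_i$ contributes $\phi_i'(s)(\phi_i'(s)-1)$ pairs. A pair $(j,k)$ lies in
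one of the other classes exactly when
$\max_i\ord(x_j-c_i)\leq s<\ord(x_j-x_k)$. Thus
$D=\sum_i\int_0^\infty\phi_i'(\phi_i'-1)\,ds+\RR$, which proves~\eqref{formula}.

We have $\RR>0$ if and only if some pair satisfies $\ord(x_j-x_k)>s$, where
$s=\max_i\ord(x_j-c_i)$. Such a pair with $s=0$ amounts to a multiple root of
$f_0(b+xa)$ other than the $c_i$, that is, to a repeated essential factor of $f_0$.
Pairs with $s>0$ are described by Lemma~\ref{newton}. This proves (1).

Each $F_{i,s}$ is the part $F_\Gamma$ of $F$ on a face $\Gamma$ of the Newton
polytope, and each $F_\Gamma$ equals $f_0$ for some $\lambda$. So $\RR\equiv0$ if
and only if no $F_\Gamma$ has a repeated essential factor. It remains to reduce to
edges. Suppose $H^2$ divides $F_\Gamma$ and $H$ is not a monomial. Choose an edge
$e$ of the Newton polytope of $H$, and a generic linear function among those whose
minimum on that polytope is attained along $e$. Its minimum on $\Gamma$ is attained
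on a face $\Gamma'$ of dimension at most one, and $H_e^2$ divides $F_{\Gamma'}$.
Thus $\Gamma'$ is an edge with a repeated essential factor. For general $F$ the
edges carry binary forms with distinct roots. This proves (2). \qed

\section{The optimal bound for the limit}

In this section we prove $A\geq\kappa B$ for every arc, and deduce
Theorems~\ref{sharp} and~\ref{group}.

A \emph{polar} is a hypersurface $\{a\cdot\nabla f=0\}$ with $a\in\C^{n+1}$. For
$0\leq k\leq n$, intersect $k$ general polars with $n-k$ general hyperplanes. Let
$\tau_k$ be the mean of $\ord\nabla F_t$ over the resulting $(d-1)^k$ points.

\begin{prop}\label{tau}
We have $\tau_0=\delta$, $\tau_1=\delta+D/(d-1)$, and
\[
\tau_0\leq\tau_1\leq\dots\leq\tau_n,\qquad\sum_{k=0}^n\tau_k=dW .
\]
Consequently, with $S=\sum_{k=2}^n(\tau_k-\tau_1)\geq0$,
\begin{equation}\label{ABS}
A=\frac{d-1}{nd}\,S,\qquad B=\frac{S+n(\tau_1-\mu)}{nd}.
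\end{equation}
\end{prop}

{\bf Proof.} Since $\nabla f_0$ does not vanish at a general point,
$\tau_0=\delta$. For general $a$, the form $h=a\cdot\nabla f$ has
$h_0(a)=d\,f_0(a)\neq0$, and it meets the line through $a$ and $b$ in the points
$q_j$. So Lemmas~\ref{moving} and~\ref{polar} give the value of $\tau_1$.

Define $\xi_t,\chi_t$ from $F_t$ as in~\eqref{xi}. By Lemma~\ref{crofton},
$\int_{CP^n}\xi_t\,\chi_t^k\wedge\omega^{n-k}=\tau_k\log t^2+O(1)$. For
$0\leq k\leq n-1$, integration by parts gives
\begin{equation}\label{gap}
\begin{split}
0&\leq\int_{CP^n}\bb\pa\xi_t\wedge\bar\pa\xi_t\wedge\chi_t^k\wedge\omega^{n-1-k}\\
&=(d-1)\int_{CP^n}\xi_t\,(\omega-\chi_t)\wedge\chi_t^k\wedge\omega^{n-1-k}\\
&=(d-1)(\tau_{k+1}-\tau_k)\log t^{-2}+O(1).
\end{split}
\end{equation}
Hence $\tau_k\leq\tau_{k+1}$.

Let $m_k$ be the order of $P(\nabla F_t,\dots,\nabla F_t,Z,\dots,Z)$, with $k$
copies of $\nabla F_t$. Then $m_0=0$, and Lemma~\ref{crofton} gives
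$(d-1)^k\tau_k=m_{k+1}-(d-1)m_k$. The sum of the $\tau_k$ therefore telescopes to
$m_{n+1}/(d-1)^n$. Now $m_{n+1}$ is the order of $\Res(\nabla F_t)$, the resultant
of the partial derivatives. By the transformation rule for
discriminants~\cite{GKZ},
\[
\Res(\nabla F_t)=(\det\gamma)^{d(d-1)^n}\Res(\nabla F),
\]
and $\Res(\nabla F)\neq0$ because $M$ is smooth. So $\sum\tau_k=dW$.
Substituting $dW-\delta=S+n\tau_1$ in~\eqref{AB} gives~\eqref{ABS}. \qed

\medskip

This already proves $A\geq0$. By~\eqref{ABS},
\begin{equation}\label{goal}
A-\kappa B=\frac{d-1}{d(n+d-2)}\big(S-(d-2)(\tau_1-\mu)\big).
\end{equation}
So we need a lower bound for $\tau_n$ and an upper bound for $\tau_1$. We first
remove one degenerate case.

\begin{lemma}\label{reduce}
For every arc there is an arc with the same $A$ and $B$ whose form $f_0$ is not a
power of a linear form.
\end{lemma}

{\bf Proof.} Suppose $f_0$ is such a power. Multiplying $\gamma$ on the right by an
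element of $GL(n+1,\OO)$, we can arrange that $f_0=Z_0^d$ and complete the $d$-th
power. Then, up to a unit,
\[
f=Z_0^d+\sum_{j=2}^dZ_0^{d-j}h_j(Z_1,\dots,Z_n).
\]
By smoothness, $s=\min_j(\ord h_j)/j$ is finite. Let
$\gamma'=\gamma\diag(t^s,1,\dots,1)$, and mark its data by primes. The form $f_0'$
contains $Z_0^d$ and another term, but no term of degree $d-1$ in $Z_0$. So it is
not a power of a linear form. We have $W'=W+s$ and $\delta'=\delta+sd$. For both
arcs we may compute $D$ and $\mu$ with $a=(1,0,\dots,0)$. The $Z_0$-coordinates of
the $p_j$ are divided by $t^s$, so $\gamma'p_j'=\gamma p_j$. Thus $\mu'=\mu$ and
$D'=D-d(d-1)s$, and~\eqref{AB} gives $A'=A$ and $B'=B$. \qed

\medskip

Assume from now on that $f_0$ is not a power of a linear form. By the Smith normal
form and the invariance properties of $A$ and $B$, we may also assume
\begin{equation}\label{normal}
\gamma=k\,t^w,\qquad t^w=\diag(t^{w_0},\dots,t^{w_n}),\qquad 0=w_0\leq\dots\leq w_n,
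\end{equation}
with $k\in GL(n+1,\OO)$. Let $\tilde F=F\circ k$, so that
$F_t(Z)=\tilde F(t^wZ)$. The hypersurface $\{\tilde F_0=0\}$ is projectively
equivalent to $M$. As it is smooth, $\ord\nabla\tilde F(v)=(d-1)\ord v$ for every
vector $v$ over $\K$. Since $\nabla F_t(p)=t^w\nabla\tilde F(t^wp)$, we get
\begin{equation}\label{loj}
\ord\nabla F_t(p)\leq w_n+(d-1)\ord(t^wp).
\end{equation}
At a general point this says $\delta\leq w_n$.

\begin{lemma}\label{top}
$\tau_n\geq(d-1)w_n$.
\end{lemma}

{\bf Proof.} The points cut out by $n$ general polars are the $q$ at which
$\nabla F_t(q)$ is proportional to a fixed general $\eta\in\C^{n+1}$. The equation
$\nabla\tilde F(v)=t^{-w}\eta$ has $(d-1)^{n+1}$ solutions $v\in\K^{n+1}$. They have
the form $v=c\,t^wq$ with $c\in\K^*$, and there are $d-1$ of them for each $q$.
Since $\nabla F_t(q)=c^{1-d}\eta$ and $\ord v_n\geq\ord c+w_n$,
\[
\ord\nabla F_t(q)=-(d-1)\ord c\geq(d-1)(w_n-\ord v_n).
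\]
It remains to show that $\sum_v\ord v_n\leq0$.

The partial derivatives of $\tilde F_0$ form a regular sequence. Hence the
substitution $Y=\nabla\tilde F(Z)$ makes $\OO[Z]$ a finite free module over
$\OO[Y]$. Let $N\in\OO[Y]$ be the norm of $Z_n$, so that
$\prod_vv_n=N(t^{-w}\eta)$. The reduction $N_0$ is the corresponding norm for
$\tilde F_0$, and is therefore nonzero. So some coefficient of $N$ is a unit. As
$\eta$ is general and all $w_i\geq0$, we get $\ord N(t^{-w}\eta)\leq0$. \qed

\medskip

Since $c_0\neq c_1$, for every $x\in\OO$ we have
\begin{equation}\label{height}
\ord\big(t^w(b+xa)\big)=\min\{\ord(x-c_0),w_1\}.
\end{equation}
Put $\eps_j=\min\{\ord(x_j-c_0),w_1\}$ and $\eps=\max_j\eps_j$. Some $\eps_j$
vanishes, because $f_0$ is not a multiple of $Z_0^d$. Together
with~\eqref{height} and Lemma~\ref{newton}, this gives
\begin{equation}\label{mu}
\mu=\sum_j\eps_j=\phi_0(w_1)-\phi_0(0),\qquad \mu\leq(d-1)\eps .
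\end{equation}

\begin{lemma}\label{second}
$\tau_1\leq w_n+\mu-\eps$. If equality holds, then $\delta=w_n$.
\end{lemma}

{\bf Proof.} Let $\zeta_j=\min\{\ord(y_j-c_0),\eps\}$. For rational $0<s<\eps$, the
disc $\{\ord(x-c_0)>s\}$ contains some number $m\geq1$ of roots of $g$. The leading
coefficient in $t$ of $g(c_0+t^sz)$ vanishes to order $m$ at $z=0$, so its
derivative vanishes to order $m-1$. Hence the disc contains exactly $m-1$ critical
points. Integrating over $s$ gives $\sum_j\zeta_j=\mu-\eps$.

We claim that for each $j$,
\begin{equation}\label{each}
\delta+\ord g(y_j)\leq w_n+(d-1)\zeta_j .
\end{equation}
If $\zeta_j=\min\{\ord(y_j-c_0),w_1\}$, this follows from Lemma~\ref{polar},
\eqref{loj} and~\eqref{height}. Otherwise $\zeta_j=\eps$ is smaller than both $w_1$
and $\ord(y_j-c_0)$. Then $\ord(y_j-x_i)=\eps_i$ for all $i$. So
$\ord g(y_j)=\mu\leq(d-1)\eps$, and~\eqref{each} follows from $\delta\leq w_n$.
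Averaging~\eqref{each} over the $d-1$ values of $j$ proves the inequality.

The polynomial $f_0(b+xa)$ has at least two distinct roots, so one of its critical
points is not a root. Thus $\ord g(y_j)=0$ for some $j$. Equality in~\eqref{each}
for this $j$ forces $\delta\geq w_n$, and hence $\delta=w_n$. \qed

\begin{prop}\label{arcs}
Every arc satisfies $A\geq\kappa B$. Suppose that $d\geq3$, that $\gamma$ is as
in~\eqref{normal} with $w_n>0$, and that $f_0$ is not a power of a linear form. If
$A=\kappa B$, then $w$ is proportional to $(0,1,\dots,1,d)$ and
$\tilde F_0|_{Z_n=0}$ does not involve $Z_0$. In particular, if $d\geq3$ and some arc
has $A=\kappa B\neq0$, then $M$ has an Eckardt point.
\end{prop}

{\bf Proof.} After the reductions above, Proposition~\ref{tau},
Lemmas~\ref{top} and~\ref{second}, and~\eqref{mu} give
\begin{align*}
S\ \geq\ \tau_n-\tau_1\ \geq\ (d-1)w_n-\tau_1
&\ \geq\ (d-2)(\tau_1-\mu)+(d-1)\eps-\mu\\
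&\ \geq\ (d-2)(\tau_1-\mu).
\end{align*}
By~\eqref{goal}, $A\geq\kappa B$.

Suppose that equality holds throughout. Then $\tau_0=\delta=w_n$,
$\mu=(d-1)\eps$ and
\[
\tau_1=\dots=\tau_{n-1}=w_n+(d-2)\eps,\qquad\tau_n=(d-1)w_n .
\]
Since $\sum\tau_k=d\sum w_i$, it follows that
\begin{equation}\label{sum}
d(w_1+\dots+w_{n-1})=(n-1)\big(w_n+(d-2)\eps\big).
\end{equation}
Fix $1\leq i\leq n-1$. The last $i$ partial derivatives of $\tilde F_0$ have a
common zero on the $i$-plane $\{Z_{i+1}=\dots=Z_n=0\}$. By smoothness, some
$\pa\tilde F_0/\pa Z_j$ with $j\leq n-i$ is nonzero there. So $\tilde F_0$ contains
the product of $Z_j$ with a monomial in $Z_0,\dots,Z_i$. Now $\phi_0(w_1)$ is the
order of $\tilde F(t^{w'}Z)$ for $w'=(w_1,w_1,w_2,\dots,w_n)$. Using~\eqref{mu} we
obtain
\begin{equation}\label{weyl}
w_n+(d-1)\eps=\phi_0(w_1)\leq(d-1)w_i+w_{n-i}.
\end{equation}
Sum over $i$ and compare with~\eqref{sum}. We find that $\eps=0$ and that
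\eqref{weyl} is an equality for every $i$. Since $d\geq3$, the equalities for $i$
and $n-i$ give $w_i=w_n/d$.

A monomial of degree $d$ that involves $Z_0$ but not $Z_n$ now has weight less than
$w_n=\delta$, so it does not occur in $\tilde F_0$. Thus $[1,0,\dots,0]$ is an
Eckardt point of $\{\tilde F_0=0\}$. The last assertion follows from
Lemma~\ref{reduce}, because $w=0$ gives $A=B=0$. \qed

\medskip

{\bf Proof of Theorem~\ref{sharp}.} Up to a scalar, $\sigma(t)^{-1}=t^w$ with
$w_i=\lambda_0-\lambda_i$. The inequality in~\eqref{bound} follows from~\eqref{LA}
and Proposition~\ref{arcs}. The formula for $\|\lambda\|$ follows from~\eqref{AB}
and the equalities in~\eqref{mu}, which need no assumption on $f_0$.

Since $M$ lies in no hyperplane,
$\frac1d\int_Mu\,\omega^{n-1}=-\lambda_n\log t^{-2}+O(1)$. Hence
\[
n\lim_{t\to0^+}\frac{J(\sigma(t))}{\log t^{-2}}=-n\lambda_n-\frac\Lambda d
=\sum_{i=1}^n(\lambda_i-\lambda_n)+\Big(\lambda_0-\frac\Lambda d\Big).
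\]
Both terms are nonnegative. By~\eqref{IJ}, $\|\lambda\|=0$ exactly for the $\lambda$
listed in (1). For all other $\lambda$, \eqref{bound} gives $L(\lambda)<0$. For a
nonzero $\lambda$ in the list, $\Lambda=d\lambda_0$, and computing with
$a=(1,0,\dots,0)$ gives $D=d(d-1)(\lambda_0-\lambda_1)$. Since
$\lambda_1=-\lambda_0/n$, \eqref{LA} yields $L(\lambda)=0$. This proves (1).

The ``only if'' parts of (2) and (3) are contained in Proposition~\ref{arcs}.
Conversely, at an Eckardt point we can choose coordinates so that
$F|_{Z_n=0}=G(Z_1,\dots,Z_{n-1})$. Take $w=(0,1,\dots,1,d)$. Then $\delta=d$ and
$f_0=cZ_0^{d-1}Z_n+G$, where $c\neq0$ and $G\neq0$ by smoothness. This form is
irreducible, so $D=\mu=0$. As $W=n-1+d$, we get $A=(d-1)(d-2)/n$ and
$B=(n+d-2)/n$. Hence $A=\kappa B\neq0$. \qed

\medskip

The last step, from arcs to the whole group, follows a known pattern;
compare~\cite{BHJ,DR}.

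\medskip

{\bf Proof of Theorem~\ref{group}.} Let $\mathcal E$ be the right side
of~\eqref{dirichlet}. We use Proposition~\ref{energy}, \eqref{poisson} and the
integration by parts in~\eqref{gap}. They show that, up to bounded functions, $\M$,
$I-J$ and $\mathcal E$ are linear combinations of finitely many functions
$\log\|P_m(\sigma)\|^2$, where each $P_m$ is a nowhere vanishing regular map from
$SL(n+1,\C)$ to a vector space.

By resolution of singularities, there is a smooth projective compactification of
$SL(n+1,\C)$, with simple normal crossing boundary $\sum\Gamma_j$, on which every
$[P_m]$ extends to a morphism to projective space. Near a boundary point, $P_m$ is a
nonvanishing holomorphic vector times a Laurent monomial in local equations $z_j$ of
the $\Gamma_j$. So each of the three functions is locally a linear combination of
the $\log|z_j|^{-2}$ plus a bounded term.

The coefficient of $\log|z_j|^{-2}$ is the slope along an arc transverse to
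$\Gamma_j$ at a general point. For $\M$ and $I-J$ these slopes are the numbers $A_j$
and $B_j\geq0$ of Proposition~\ref{slopes}. By~\eqref{gap} and~\eqref{ABS}, the slope
of $\mathcal E$ is
\[
\frac{d-1}{nd}\sum_{k=1}^{n-1}(n-k)(\tau_{k+1}-\tau_k)=\frac{d-1}{nd}S=A_j .
\]
By compactness, $\M-\mathcal E$ is bounded. Likewise, $\M-\kappa'(I-J)$ is bounded
below as soon as $A_j\geq\kappa'B_j$ for all $j$. Proposition~\ref{arcs} gives this
for $\kappa'=\kappa$.

Let $d\geq3$. If $M$ has no Eckardt point, then $A_j>\kappa B_j$ whenever $B_j>0$.
There are finitely many $j$, so some $\kappa'>\kappa$ works. If $M$ has an Eckardt
point, Theorem~\ref{sharp}(2) shows that no $\kappa'>\kappa$ does. \qed

\end{document}
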